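\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\IQ}{\mathbb Q}
\newcommand{\w}{\omega}
\newcommand{\QP}{\mathbb Q\mathsf P^\infty}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\St}{\mathrm{St}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[A short proof of the characterization of $\QP$]{A short proof of the characterization of the infinite rational projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A {\em superskeleton} of a topological space $X$ is a sequence $X=X_0\supseteq X_1\supseteq\cdots$ of nonempty closed sets with empty intersection such that all the spaces $X\setminus X_n$ are regular and the closure of any nonempty relatively open subset of any $X_n$ contains some $X_m$. The model example of a space with a superskeleton is the infinite rational projective space $\QP$. Banakh and Stelmakh proved that, up to homeomorphism, it is the only countable second-countable example.

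We give a short self-contained proof of this theorem. It is a back-and-forth argument with partitions in which the closure of each cell is a union of cells. The same argument yields their theorems on extending homeomorphisms and embeddings, and the universality of $\QP$ for countable second-countable coregular spaces.
\end{abstract}
\maketitle

\section{Introduction}

A topological space is {\em superconnected} if the closures of any finitely many nonempty open sets have a common point. A countable regular space with more than one point is never connected (in this paper regular spaces are Hausdorff). For Hausdorff spaces the situation is different: Urysohn \cite{Ur} and Bing \cite{Bing} constructed countably infinite connected examples, and the Golomb topology \cite{Golomb} on the positive integers is even superconnected.

This paper concerns an example of geometric origin. Let $\IQ^{<\w}$ be the vector space of finitely supported rational sequences, with the topology inherited from the product $\IQ^\w$. The {\em infinite rational projective space} $\QP$ is the quotient of $\IQ^{<\w}\setminus\{0\}$ obtained by identifying proportional vectors. Banakh and Stelmakh \cite{BS}, who attribute its superconnectedness to Gelfand and Fuks, characterized this space in the spirit of Sierpi\'nski's characterization \cite{Sier} of $\IQ$. They also showed that it contains a copy of every countable second-countable coregular space. Here a Hausdorff space $X$ is {\em coregular} if $X\setminus(\overline{U_1}\cap\dots\cap\overline{U_n})$ is regular whenever $U_1,\dots,U_n$ are nonempty open sets.

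All notions in the next definition, except the second one, come from \cite{BS}.

\begin{definition}\label{d:skeleton}
Let $X$ be a topological space. A sequence $(X_n)_{n\in\w}$ of its closed subsets is
\begin{itemize}
\item {\em vanishing} if $X=X_0\supseteq X_1\supseteq\cdots$ and $\bigcap_{n\in\w}X_n=\emptyset$;
\item a {\em regular skeleton} if it is vanishing and all the spaces $X\setminus X_n$ are regular;
\item a {\em superskeleton} if it is a regular skeleton of nonempty\footnote{Nonemptiness is required explicitly in \cite[Theorem 4]{BS}, which restates Theorem~\ref{t:main}. It follows from \cite[Definition 1]{BS} as soon as $X$ has two points: a point of the last nonempty $X_n$ would lie in the closure of every nonempty open set, contrary to the Hausdorff property.} sets and, for every $n$, the closure of each nonempty relatively open subset of $X_n$ contains some $X_m$;
\item a {\em canonical superskeleton} if, in addition, each $X_{n+1}$ is nowhere dense in $X_n$.
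\end{itemize}
\end{definition}

Our purpose is to give a short proof of the following result \cite[Theorem 1]{BS}.

\begin{theorem}[Banakh, Stelmakh]\label{t:main}
The spaces homeomorphic to $\QP$ are exactly the countable second-countable spaces that have a superskeleton.
\end{theorem}

The only earlier proof known to us is the original one. It constructs a homeomorphism point by point, together with two double sequences of neighborhoods, under sixteen inductive conditions. Its hardest step is to find, for a new point, a partner in the same position with respect to all previously chosen neighborhoods and their closures. This takes two further nested inductions.

Our proof avoids that search. We keep track of a partition of each space in which {\em the closure of every cell is a union of cells}, and of a matching between the cells. Any unused point of the matching cell is then a suitable partner. When the cells are cut by a new neighborhood, two formulas (Lemma~\ref{l:split}) give the closures of the pieces. The formulas are the same in both spaces, so the matching persists.

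Several ingredients are borrowed. The use of neighborhoods whose boundary is exactly some $X_m$ is an idea of \cite{BS}, and our Lemmas~\ref{l:canonical} and~\ref{l:exist} are versions of Lemmas 6 and 10 there. Matching points and cells simultaneously is a standard way to prove Sierpi\'nski's theorem, and it was applied to the Bing space in \cite{BBHS}. The requirement on closures is the frontier condition from the theory of stratified spaces (see, e.g., \cite{WWY}); similar partitions occur in uniqueness theorems for Stone spaces \cite{Apps}. The only external result used in the proofs is the Urysohn Metrization Theorem: regular second-countable spaces are metrizable \cite[4.2.9]{Eng}.

In Section~\ref{s:model} we exhibit a superskeleton of $\QP$, and in Section~\ref{s:lemmas} we prove four lemmas. Theorem~\ref{t:main} is proved in Section~\ref{s:main}, where we also recover the extension theorem \cite[Theorem 3]{BS} and the universality of $\QP$, both under weaker assumptions.

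\section{A superskeleton of the space $\QP$}\label{s:model}

Let $[x]\in\QP$ denote the class of a nonzero vector $x=(x_i)_{i\in\w}\in\IQ^{<\w}$.

\begin{proposition}\label{p:model}
The space $Y=\QP$ is countable and second-countable, and the sets $Y_n=\{[x]:x_i=0\mbox{ for all }i<n\}$ form a superskeleton of $Y$.
\end{proposition}

\begin{proof}
The quotient map $x\mapsto[x]$ is open, since the saturation of an open set is the union of its nonzero multiples. Hence the countable space $Y$ is second-countable. Clearly, $(Y_n)_{n\in\w}$ is a vanishing sequence of nonempty closed sets.

For $n\ge1$ consider the continuous map
$$e:Y\setminus Y_n\to(\IQ^{<\w})^n,\qquad e([x])=\Big(\frac{x_i}{x_0^2+\dots+x_{n-1}^2}\cdot x\Big)_{i<n}.$$
Its image is covered by the open sets $\{(t_0,\dots,t_{n-1}):t_i\ne0\}$, $i<n$, and on the $i$-th of them $[x]$ is recovered continuously as $[t_i]$. So $e$ is an embedding and $Y\setminus Y_n$ is regular.

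Finally, let $U$ be a relatively open subset of $Y_n$ containing a point $[x]$. Choose $m\ge n$ so large that every vector with the same first $m$ coordinates as $x$ is nonzero and represents a point of $U$. If $[y]\in Y_m$, then the points $[x+ky]=[y+\frac1kx]$, $k\ge1$, belong to $U$ and converge to $[y]$. Thus $Y_m\subseteq\overline U$.
\end{proof}

\section{Some properties of superskeleta and stratifications}\label{s:lemmas}

In this section $X$ is a countable second-countable space with a regular skeleton $(X_n)_{n\in\w}$. The open subspaces $X\setminus X_m$ are metrizable. Any two points lie in one of them, so $X$ is Hausdorff. The set $L_n=X_n\setminus X_{n+1}$ is the {\em $n$-th layer} of $X$; its points and nonempty subsets are said to have {\em level} $n$. A bar always denotes closure in the whole space.

A set $U\subseteq X\setminus X_m$ is {\em $m$-closed} if it is closed in $X\setminus X_m$, that is, if $\overline U\subseteq U\cup X_m$. It is {\em $m$-clopen} if it is also open.

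\begin{lemma}\label{l:sep}
If an $m$-closed set $F$ lies in an open set $O$, then $F\subseteq U\subseteq O$ for some $m$-clopen set $U$.
\end{lemma}

\begin{proof}
By metrizability, there is a continuous function $u:X\setminus X_m\to[0,1]$ equal to $0$ on $F$ and to $1$ outside $O$. As $X$ is countable, $u$ omits a value $t\in(0,1)$. Put $U=u^{-1}([0,t))$.
\end{proof}

\begin{lemma}\label{l:canonical}
Every superskeleton has a subsequence which is a canonical superskeleton.
\end{lemma}

\begin{proof}
Given $n$, choose $k>n$ with $X_k\ne X_n$ and then $m\ge k$ with $X_m\subseteq\overline{X_n\setminus X_k}$. Then $X_m$ is nowhere dense in $X_n$. Iterate this choice, starting from $n=0$.
\end{proof}

For the rest of the section let $(X_n)_{n\in\w}$ be a canonical superskeleton, so that $\overline{L_n}=X_n$ for all $n$.

\begin{definition}
A {\em stratification} of $X$ is a partition $\cP$ of $X$ into nonempty sets, called {\em cells}, such that
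\begin{itemize}
\item every layer is a union of finitely many cells, each relatively open in that layer;
\item the closure of every cell is a union of cells.
\end{itemize}
The cell containing a point $x$ is denoted by $\cP(x)$. The {\em star} of a cell $C$ is the set
$$\St(C)=\textstyle\bigcup\{D\in\cP:C\subseteq\overline D\}.$$
\end{definition}

For example, the layers form a stratification. If a cell $C$ has level $n$, then $\St(C)$ is an open set with $C\subseteq\St(C)\subseteq X\setminus X_{n+1}$. Indeed, its complement is the union of $X_{n+1}$ and the closures of the finitely many cells $D$ of level $\le n$ with $C\not\subseteq\overline D$.

We shall refine stratifications by sets of the following kind.

\begin{definition}
Let $C$ be a cell of level $n$ and let $m\ge n+2$. An $m$-clopen set $U$ is a {\em $(C,m)$-set} if
$$U\subseteq\St(C),\qquad X_{m-1}\subseteq\overline C\qquad\mbox{and}\qquad X_m\subseteq\overline{C\cap U}.$$
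\end{definition}

\begin{lemma}\label{l:exist}
Let $S$ be a nonempty relatively open subset of a cell $C$. For every sufficiently large $m$ there is an $m$-closed set $F\subseteq S$ such that each $m$-clopen set $U$ with $F\subseteq U\subseteq\St(C)$ is a $(C,m)$-set.
\end{lemma}

\begin{proof}
Let $n$ be the level of $C$. Since $S$ is relatively open in $X_n$, we have $X_{m-1}\subseteq\overline S\subseteq\overline C$ for all sufficiently large $m\ge n+2$. For such $m$ it suffices to find an $m$-closed set $F\subseteq S$ with $X_m\subseteq\overline F$.

Fix a compatible metric $d$ and a countable base for $X\setminus X_{m+1}$. Let $B_1,B_2,\dots$ list the basic sets that meet $L_m$. The open set $\{z\in B_i:d(z,L_m)<1/i\}$ meets $L_m\subseteq\overline S$, so it contains a point $s_i\in S$. Put $F=\{s_i:i\ge1\}$. This set is $m$-closed, because $d(s_i,L_m)\to0$ while $d(z,L_m)>0$ for all $z\in X\setminus X_m$. It meets every $B_i$, so $\overline F\supseteq\overline{L_m}=X_m$.
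\end{proof}

The next lemma is the key to the proof.

\begin{lemma}\label{l:split}
Let $C$ be a cell of a stratification $\cP$ and $U$ be a $(C,m)$-set. For every $D\in\cP$,
\begin{enumerate}
\item[(a)] $D\cap U\ne\emptyset$ if and only if $C\subseteq\overline D$, and in this case $\overline{D\cap U}=(\overline D\cap U)\cup X_m$;
\item[(b)] $D\setminus U\ne\emptyset$ and $\overline{D\setminus U}=\overline D\setminus U$.
\end{enumerate}
Consequently, the nonempty sets $D\cap U$ and $D\setminus U$, where $D\in\cP$, form a stratification $\cP_U$.
\end{lemma}

\begin{proof}
If $C\not\subseteq\overline D$, then $D$ misses the open set $U\subseteq\St(C)$. Hence so does $\overline D$, and both assertions hold. Assume now that $C\subseteq\overline D$. We shall use the inclusion $\overline D\cap W\subseteq\overline{D\cap W}$, valid for every open set $W$.

(a) The closed set $\overline{D\cap U}$ contains $\overline D\cap U\supseteq C\cap U$ and therefore contains $X_m$. In particular, it is nonempty. Conversely, it lies in $\overline D\cap\overline U\subseteq(\overline D\cap U)\cup X_m$.

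(b) The layer $L_{m-1}$ lies in $\overline C\subseteq\overline D$. It misses $\overline U\subseteq\St(C)\cup X_m$, since $m-1$ exceeds the level of $C$. So the closed set $\overline{D\setminus U}$ contains $\overline D\setminus\overline U\supseteq L_{m-1}$ and therefore contains $X_m$. Thus it is nonempty and contains $(\overline D\setminus\overline U)\cup X_m\supseteq\overline D\setminus U$. The opposite inclusion holds because $U$ is open.

Finally, the trace of $U$ on each layer is closed and open in that layer, and the right-hand sides in (a) and (b) are unions of members of $\cP_U$. So $\cP_U$ is a stratification.
\end{proof}

\section{Main Results}\label{s:main}

A closed subset $A$ of a space with a canonical superskeleton $(X_n)_{n\in\w}$ is {\em thin} if $A\cap X_n$ is nowhere dense in $X_n$ for every $n$. A thin set contains no cell of any stratification. It stays thin when finitely many points are added. Indeed, all the sets $X_m$ are infinite, so the closure of a singleton contains none of them, and hence no $X_n$ has isolated points.

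Theorem~\ref{t:main} needs only the case $A=B=\emptyset$ of the following result. The general case takes just a few more lines.

\begin{theorem}[Extension of homeomorphisms]\label{t:homeo}
Let $X,Y$ be countable second-countable spaces with canonical superskeleta $(X_n)_{n\in\w}$, $(Y_n)_{n\in\w}$. Every level-preserving homeomorphism $f:A\to B$ between thin sets $A\subseteq X$ and $B\subseteq Y$ extends to a level-preserving homeomorphism $h:X\to Y$.
\end{theorem}

\begin{proof}
Let $\cP$ and $\cQ$ be stratifications of $X$ and $Y$. A level-preserving bijection $\varphi:\cP\to\cQ$ is an {\em isomorphism} if
$$E\subseteq\overline D\iff\varphi(E)\subseteq\overline{\varphi(D)}\qquad\mbox{for all }D,E\in\cP.$$
An {\em approximation} is a pair $(g,\varphi)$, where $\varphi:\cP\to\cQ$ is an isomorphism between some stratifications of $X$ and $Y$, and $g:A'\to B'$ is a bijection that extends $f$ to finitely many additional points and satisfies
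$$g(z)\in\varphi(\cP(z))\qquad\mbox{for all }z\in A'.$$
The sets $A'\subseteq X$ and $B'\subseteq Y$ are then thin. The additional points are isolated in them, so $g$ is a level-preserving homeomorphism. The map $f$, together with the matching of layers of equal level, is an approximation. An approximation $(g,\varphi)$ can be improved in two ways.

\begin{claim}\label{cl:point}
Without changing $\varphi$, one can extend $g$ so that its domain contains a given point $x\in X$, or so that its range contains a given point $y\in Y$.
\end{claim}

\begin{proof}
If $x\notin A'$, send $x$ to any point of $\varphi(\cP(x))\setminus B'$. This set is nonempty because $B'$ is thin. The case of $y$ is symmetric.
\end{proof}

\begin{claim}\label{cl:nbhd}
Let $x\in A'$, and let $O$, $O'$ be open neighborhoods of $x$ and $y=g(x)$. There are open sets $U,V$ with $x\in U\subseteq O$ and $y\in V\subseteq O'$ such that the formulas
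$$\psi(D\cap U)=\varphi(D)\cap V,\qquad\psi(D\setminus U)=\varphi(D)\setminus V\qquad(D\in\cP),$$
applied to the nonempty pieces, define an approximation $(g,\psi)$.
\end{claim}

\begin{proof}
Put $C=\cP(x)$ and $C'=\varphi(C)$. Shrinking first $O$ and then $O'$, we may assume that $O\subseteq\St(C)$, $O'\subseteq\St(C')$ and $g^{-1}(O')\subseteq O$. The set $(C\cap O)\setminus A'$ is nonempty because $A'$ is thin. Apply Lemma~\ref{l:exist} in both spaces, with the same large $m$, to get $m$-closed sets $F\subseteq(C\cap O)\setminus A'$ and $F'\subseteq C'\cap O'$. By Lemma~\ref{l:sep}, choose an $m$-clopen set $V\subseteq Y$ and then an $m$-clopen set $U\subseteq X$ such that
\begin{equation}\label{eq:UV}
F'\cup\{y\}\subseteq V\subseteq O',\qquad F\cup g^{-1}(V)\subseteq U\subseteq O\setminus g^{-1}(Y\setminus V).
\end{equation}
The second choice is possible since $g$ is continuous, preserves levels and has closed domain, so that $g^{-1}(V)$ is $m$-closed and $g^{-1}(Y\setminus V)$ is closed.

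Now $U$ is a $(C,m)$-set and $V$ is a $(C',m)$-set. By Lemma~\ref{l:split}, the cells of $\cP_U$ are the sets $D\setminus U$ for all $D\in\cP$ and the sets $D\cap U$ for those $D\in\cP$ with $C\subseteq\overline D$. Moreover,
\begin{itemize}
\item $\overline{D\setminus U}$ consists of the cells $E\setminus U$ with $E\in\cP$, $E\subseteq\overline D$;
\item $\overline{D\cap U}$, if nonempty, consists of the cells $E\cap U$ with $E\in\cP$, $E\subseteq\overline D$, and of all cells of level $\ge m$.
\end{itemize}
The same description holds for $\cQ_V$, with $C'$ in place of $C$. As $\varphi$ is an isomorphism taking $C$ to $C'$, it follows that $\psi:\cP_U\to\cQ_V$ is an isomorphism. Finally, $U\cap A'=g^{-1}(V)$ by (\ref{eq:UV}), so $g(z)\in\psi(\cP_U(z))$ for all $z\in A'$.
\end{proof}

Fix countable bases of $X$ and $Y$, and enumerate all quadruples $(x,O,y,O')$ in which $O\subseteq X$ and $O'\subseteq Y$ are basic sets, $x\in O$ and $y\in O'$. Starting from the initial approximation, treat the quadruples in turn. First use Claim~\ref{cl:point} to put $x$ into the domain and $y$ into the range of $g$. Then, if $g(x)=y$, apply Claim~\ref{cl:nbhd}. We obtain approximations $(g_k,\varphi_k:\cP_k\to\cQ_k)$, $k\in\w$, and $h=\bigcup_{k\in\w}g_k$ is a level-preserving bijection $X\to Y$ extending $f$.

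For every $z\in X$ the sets $\varphi_k(\cP_k(z))$ decrease with $k$ and contain $h(z)$ for large $k$. So all of them contain $h(z)$. By the formulas for $\psi$, this gives $h^{-1}(V)=U$ for every pair $U,V$ produced by Claim~\ref{cl:nbhd}. Thus any neighborhoods of points $x$ and $h(x)$ contain open neighborhoods $U$ and $V$ of these points with $h^{-1}(V)=U$. Hence $h$ and $h^{-1}$ are continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:model}, every space homeomorphic to $\QP$ is countable, second-countable and has a superskeleton. Conversely, let $X$ have these three properties. By Lemma~\ref{l:canonical}, both $X$ and $\QP$ have canonical superskeleta. By Theorem~\ref{t:homeo} with $A=B=\emptyset$, they are homeomorphic.
\end{proof}

The ``forth'' half of the argument produces embeddings, and it needs only a regular skeleton in the domain.

\begin{theorem}[Extension of embeddings]\label{t:emb}
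Let $X,Y$ be countable second-countable spaces, $(X_n)_{n\in\w}$ be a regular skeleton of $X$, and $(Y_n)_{n\in\w}$ be a canonical superskeleton of $Y$. Let $f:A\to Y$ be a level-preserving embedding of a closed set $A\subseteq X$ such that $\overline{f(A)}$ is thin. Then $f$ extends to a level-preserving embedding $h:X\to Y$.
\end{theorem}

\begin{proof}
This time an approximation is a pair $(g,p)$. The map $g:A'\to Y$ is an injective extension of $f$ to finitely many additional points, which it sends outside $\overline{f(A)}$. So $g$ is an embedding of a closed set and $\overline{g(A')}$ is thin. The map $p:X\to\cQ$ assigns to each point a cell of the same level in a stratification $\cQ$ of $Y$. We require that $g(z)\in p(z)$ for $z\in A'$, and that
\begin{itemize}
\item[$(*)$] each $z\in X$ has an open neighborhood $N_z$ such that $p(z)\subseteq\overline{p(w)}$ for all $w\in N_z$.
\end{itemize}
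Initially $g=f$, and for $z$ of level $n$ we take $p(z)=Y_n\setminus Y_{n+1}$ and $N_z=X\setminus X_{n+1}$. A new point $x$ is added to $A'$ by sending it into $p(x)\setminus\overline{g(A')}$.

Let $O,O'$ be open neighborhoods of $x\in A'$ and $y=g(x)$. Shrink them so that $O\subseteq N_x$, $O'\subseteq\St(p(x))$ and $g^{-1}(O')\subseteq O$. Apply Lemma~\ref{l:exist} to $p(x)\cap O'$ to get $m$ and $F'$, put $F=\emptyset$, and choose $m$-clopen sets $V,U$ as in (\ref{eq:UV}). Then $V$ is a $(p(x),m)$-set and $U\cap A'=g^{-1}(V)$. Define
$$p'(z)=p(z)\cap V\ \mbox{ for }z\in U,\qquad p'(z)=p(z)\setminus V\ \mbox{ for }z\notin U.$$
Since $U\subseteq N_x$, Lemma~\ref{l:split} shows that these sets are cells of $\cQ_V$, and that
$$\overline{p'(w)}=(\overline{p(w)}\cap V)\cup Y_m\ \mbox{ for }w\in U,\qquad\overline{p'(w)}=\overline{p(w)}\setminus V\ \mbox{ for }w\notin U.$$
Hence $p'$ satisfies $(*)$: use the neighborhood $N_z\cap U$ if $z\in U$, the neighborhood $N_z$ if $z\in X_m$ (then $p'(z)\subseteq Y_m$), and $N_z\setminus\overline U$ otherwise. So $(g,p')$ is an approximation.

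Now run through the quadruples $(x,O,y,O')$ as before, without forcing $y$ into the range. The union $h:X\to Y$ of the maps $g$ is a level-preserving injection. The cells $p(z)$ only decrease, so $h(z)\in p(z)$ at every stage. Therefore $h^{-1}(V)=U$ for all the chosen pairs $U,V$, and as before $h$ and $h^{-1}:h(X)\to X$ are continuous.
\end{proof}

\begin{corollary}[Universality of $\QP$]\label{c:univ}
A space embeds into $\QP$ if and only if it is countable, second-countable and has a regular skeleton. In particular, all countable second-countable coregular spaces embed into $\QP$.
\end{corollary}

\begin{proof}
The superskeleton from Proposition~\ref{p:model} induces a regular skeleton on every subspace of $\QP$. The converse follows from Lemma~\ref{l:canonical} and Theorem~\ref{t:emb} with $A=\emptyset$.

Let $X$ be countable, second-countable and coregular. We may assume that it has at least two points. Take a base $\{U_i:i\ge1\}$ of nonempty sets and put $X_0=X$ and $X_n=\overline{U_1}\cap\dots\cap\overline{U_n}$ for $n\ge1$. The Hausdorff property gives $\bigcap_{n\in\w}X_n=\emptyset$, so by coregularity $(X_n)_{n\in\w}$ is a regular skeleton.
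\end{proof}

\begin{remark}
Theorems~\ref{t:homeo} and~\ref{t:emb} together contain \cite[Theorem 3]{BS}. The embedding part of that result assumes in addition that $A$ is nowhere dense and that the closure of every nonempty open subset of $X$ contains some $X_n$. Theorem~\ref{t:emb} needs neither assumption.
\end{remark}

\end{document}
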